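\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\exptn}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scrm}{\mathscr{M}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\mconv}{\xrightarrow{\M_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
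\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}

\title{A short proof of the large deviation theorem for extremes of regularly varying branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya determined the large deviations of the extremal process of a supercritical branching random walk in which the displacements of siblings are jointly regularly varying and the Kesten--Stigum condition holds. We give a short proof of this theorem in its full generality. A deterministic inequality replaces positions by displacements. Given the genealogical tree, the Laplace functional is then an explicit product, and a first moment gives its asymptotics. The tree is never cut, pruned or regularized. The argument also shows that the Kesten--Stigum condition cannot be dropped.
\end{abstract}

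\section{Introduction}\label{sec:intro}

A branching random walk (BRW) describes a population which descends from one ancestor at the origin of the real line. Every individual has a random number $Z$ of children and places them at $X_1,\dots,X_Z$ relative to its own position.

To construct it, attach to each Ulam--Harris label $\sfu\in\bigcup_{k\ge0}\N^k$ an independent copy $(Z(\sfu),\bX(\sfu))$ of the pair $(Z,\bX)$, where $\bX=(X_i:i\ge1)$. The genealogical tree $\sfT$ is the Galton--Watson tree in which the children of $\sfu$ are $\sfu i$, $1\le i\le Z(\sfu)$. The displacement of $\sfu i$ is $X(\sfu i)=X_i(\sfu)$. For a vertex $\sfv$ of generation $|\sfv|=n$, let $\mathsf I(\sfv)$ be the set of the $n$ non-root vertices on the path from the root to $\sfv$. The position of $\sfv$ is $S(\sfv)=\sum_{\sfw\in\mathsf I(\sfv)}X(\sfw)$. Sums and products over vertices always range over $\sfT$, and $Z_n$ is the size of generation $n$.

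\begin{ass}[Genealogy]\label{ass:tree}
The variable $Z$ takes values in $\{0,1,2,\dots\}$, is independent of $\bX$, and has mean $\mu\in(1,\infty)$. It satisfies the Kesten--Stigum condition
\begin{equation}\label{eq:KS}
\exptn(Z\log_+Z)<\infty .
\end{equation}
\end{ass}

\begin{ass}[Marginal laws]\label{ass:marginal}
The $X_i$ have a common law, and $\prob(|X_1|>x)=x^{-\alpha}\mathrm L(x)$ with $\alpha>0$ and $\mathrm L$ slowly varying.
\end{ass}

Siblings may have dependent displacements. Their joint law is only required to be regularly varying (Assumption~\ref{ass:joint}).

\subsection{Scope of the article}

Let $(\gamma_n)$ be any positive sequence such that
\begin{equation}\label{eq:rn}
r_n:=(\mu^n\tau_n)^{-1}\to\infty,\qquad\text{where }\tau_n:=\prob(|X_1|>\gamma_n).
\end{equation}
Equivalently, $\gamma_n/b_n\to\infty$, where $b_n=\inf\{x:\prob(|X_1|>x)\le\mu^{-n}\}$ is the typical size of the extreme positions. The point process
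\[
\bN_n=\sum_{|\sfv|=n}\bdelta_{S(\sfv)/\gamma_n}
\]
is then unlikely to have atoms away from the origin. Let $\cS$ be the event that $\sfT$ is infinite, and put $p_e=1-\prob(\cS)$ and $\prob^*=\prob(\,\cdot\mid\cS)$. The main theorem of Bhattacharya \cite[Theorem~2.4]{B} says that $r_n\prob^*(\bN_n\in\cdot)$ converges to an explicit measure $m^*$. Our purpose is to prove it by a direct computation.

\paragraph{Outline.}
Section~\ref{sec:main} states the theorem and two complements. Section~\ref{sec:proof} derives the theorem from the auxiliary results, which are proved in Section~\ref{sec:aux}. The complements are proved in Section~\ref{sec:other}, and Section~\ref{sec:notation} collects the notation.

\subsection{The limit for i.i.d.\ displacements}

The simplest case shows what to expect. Suppose that $Z\ge1$ and that the $X_i$ are i.i.d.\ with $\prob(X_1>x)/\prob(|X_1|>x)\to q$. Define $\nu_\alpha$ by $\nu_\alpha(x,\infty)=qx^{-\alpha}$ and $\nu_\alpha(-\infty,-x)=(1-q)x^{-\alpha}$ for $x>0$. The limit is then
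\[
m^*(\mathsf A)=\sum_{l\ge0}\mu^{-l}\,\exptn\big[\nu_\alpha\{x:Z_l\bdelta_x\in\mathsf A\}\big].
\]
Generation $n-l$ has $\mu^{n-l}$ members on average, and a large displacement of one of them is inherited by all its descendants in generation $n$, whose number is distributed as $Z_l$. So the formula has the form of a first moment. Our proof makes this reading rigorous, with families of siblings in place of single individuals.

\subsection{Literature review}\label{sec:literature}

\begin{itemize}
\item Durrett \cite{D} found the limit law of the maximum at the scale $b_n$ by comparing positions with single displacements. Maillard \cite{M} studied this comparison on arbitrary finite trees. Bhattacharya, Hazra and Roy \cite{BHR1,BHR2} obtained the weak limit of the extremal process. The auxiliary point process $\wt\bN_n$ used below is taken from their work and from \cite{B}.

\item The proof in \cite{B} builds on the scheme of \cite{BHR2} and on the test functions of Hult and Samorodnitsky \cite{HS}. We know of no other proof of the theorem. The closest later work is that of Luo, Ren, Song and Zhang \cite{LRSZ}, who prove an analogue for branching L\'evy processes, where siblings move independently. They use Laplace functionals, as we do, but they retain the cutting of the tree and the exceptional events on which a path has two large jumps. Stonner \cite{S} proves a one-big-jump principle for a different object, an exponentially weighted empirical measure.

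\item The Laplace criterion for $\M_0$ convergence (Lemma~\ref{lem:laplace}) is due to Dombry, Hashorva and Soulier \cite[Theorem~A.1]{DHS}; see also Dombry, Tillier and Wintenberger \cite{DTW}. We include a proof for completeness. It uses a reweighting familiar from the theory of infinitely divisible random measures \cite{K}.
\end{itemize}

\section{Main result and its consequences}\label{sec:main}

\subsection{The $\M_0$ topology}

Let $\mathbb S$ be a Polish space with a distinguished point $s_0$, and let $\mathbb S_0=\mathbb S\setminus\{s_0\}$. Write $\mathcal C_+(\mathbb S_0)$ for the bounded continuous functions $\mathbb S\to[0,\infty)$ that vanish near $s_0$, and $\M(\mathbb S_0)$ for the Borel measures on $\mathbb S_0$ under which all these functions are integrable. We abbreviate $\int f\,\dd m$ to $m(f)$. The convergence $m_n\mconv m$ means that $m_n(f)\to m(f)$ for all $f\in\mathcal C_+(\mathbb S_0)$; see \cite{LRR}. Measures on $\mathbb S$ are tacitly restricted to $\mathbb S_0$.

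\subsubsection{Point measures}

Let $R$ be either $\R\setminus\{0\}$, as in \cite{B}, or $[-\infty,\infty]\setminus\{0\}$, which is better suited to maxima. The proof is the same in both cases. Let $\scrm$ be the space of Radon point measures on $R$ with the vague topology. Its distinguished point is the null measure $\varnothing$, and $\scrm_0=\scrm\setminus\{\varnothing\}$. Atoms at $0$ are always discarded.

Let $C_c^+(R)$ be the set of non-negative continuous functions on $R$ with compact support, extended by $g(0)=0$. Let $C_l^+(R)$ consist of those which are Lipschitz on $\R$. For a measure $m$ on $\scrm_0$, put
\[
\Psi(m,g)=\int\big(1-e^{-\xi(g)}\big)\,m(\dd\xi).
\]

\begin{lemma}[Laplace criterion]\label{lem:laplace}
Let $m_n$ be finite measures on $\scrm_0$ and let $m$ be a measure on $\scrm_0$. If $\Psi(m_n,g)\to\Psi(m,g)<\infty$ for all $g\in C_l^+(R)$, then $m\in\M(\scrm_0)$ and $m_n\mconv m$.
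\end{lemma}

\subsubsection{Regular variation of sequences}

Give $\R^\N$ the product topology and the distinguished point $\mathbf 0$.

\begin{ass}[Joint regular variation]\label{ass:joint}
There are a regularly varying sequence $(t_k)$ and a non-zero $\lambda_0\in\M(\R^\N\setminus\{\mathbf0\})$ such that $t_k\prob(\bX/k\in\cdot)\mconv\lambda_0$.
\end{ass}

By the equivalence of the standard definitions of regular variation \cite[Definition~3.2 and Theorem~3.1]{LRR}, the measure $\lambda_0$ is homogeneous and the convergence holds along a real parameter. With Assumption~\ref{ass:marginal}, the order of homogeneity is $-\alpha$ and the sets $\{\bx:|x_i|>1\}$ have the same positive mass. Hence Assumption~\ref{ass:joint} takes the normalized form
\begin{equation}\label{eq:RV}
\frac{\prob(\bX/t\in\cdot)}{\prob(|X_1|>t)}\mconv\lambda:=\frac{\lambda_0}{\lambda_0\{\bx:|x_1|>1\}}\qquad(t\to\infty),
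\end{equation}
which is the form we use.

\subsection{Large deviations of the extreme positions}

Let $U$ be a copy of $Z$ and let $Z_l^{(s)}$ be a copy of $Z_l$ for $l\ge0$ and $s\ge1$. All these variables are independent.

\begin{thm}[Bhattacharya \cite{B}]\label{thm:main}
Let Assumptions~\ref{ass:tree}, \ref{ass:marginal} and \ref{ass:joint} hold, and let $(\gamma_n)$ satisfy \eqref{eq:rn}. Then the measure
\begin{equation}\label{eq:mstar}
m^*(\mathsf A)=\frac1{1-p_e}\sum_{l=0}^\infty\mu^{-(l+1)}\,\exptn\Big[\lambda\Big\{\bx:\sum_{s=1}^UZ_l^{(s)}\bdelta_{x_s}\in\mathsf A\Big\}\Big],\qquad\mathsf A\in\mathcal B(\scrm_0),
\end{equation}
belongs to $\M(\scrm_0)$, and $r_n\prob^*(\bN_n\in\cdot)\mconv m^*$.
\end{thm}

\begin{remark}[Agreement with the formula in \cite{B}]
Let a tilde denote conditioning a variable to be positive. In the $l$-th term of \eqref{eq:mstar}, condition on $U$ and on the set $\mathsf G=\{s\le U:Z_l^{(s)}>0\}$. The cases $U=0$ and $\mathsf G=\emptyset$ contribute nothing, because $\varnothing\notin\mathsf A$. With $0^0=1$, this gives
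\begin{multline*}
m^*(\mathsf A)=\frac{\prob(U>0)}{1-p_e}\sum_{l=0}^\infty\mu^{-(l+1)}\,\exptn\Big[\sum_{\emptyset\ne\mathsf G\subset\{1,\dots,\wt U\}}\lambda\Big\{\bx:\sum_{s\in\mathsf G}\wt Z_l^{(s)}\bdelta_{x_s}\in\mathsf A\Big\}\\
\times\prob(Z_l>0)^{|\mathsf G|}\,\prob(Z_l=0)^{\wt U-|\mathsf G|}\Big],
\end{multline*}
which is the expression in \cite[Theorem~2.4]{B}.
\end{remark}

The asymptotics of $M_n=\max_{|\sfv|=n}S(\sfv)$, given in \cite[Theorem~2.5]{B}, follow.

\begin{cor}[The maximum]\label{cor:max}
Under the hypotheses of Theorem~\ref{thm:main}, for every $y>0$,
\[
r_n\prob^*(M_n>\gamma_ny)\to\frac{y^{-\alpha}}{1-p_e}\sum_{l=0}^\infty\mu^{-(l+1)}\,\exptn\Big[\lambda\Big(\bigcup_{s\le U:\,Z_l^{(s)}>0}\{\bx:x_s>1\}\Big)\Big].
\]
\end{cor}

In \cite[Section~2.4]{B} it is asked what happens without \eqref{eq:KS}. Our proof gives a partial answer.

\begin{propn}[The Kesten--Stigum condition is necessary]\label{prop:necessary}
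Keep the three assumptions, except that $\exptn(Z\log_+Z)=\infty$. Then there is a sequence $(\gamma_n)$ satisfying \eqref{eq:rn} for which $r_n\prob^*(\bN_n\in\cdot)\mconv0$, although $m^*\ne0$.
\end{propn}

\subsection{Discussion and an open question}

The proof in \cite{B} first replaces positions by displacements. It then cuts the tree at generation $n-\kappa$, reduces the resulting forest to one subtree, prunes that subtree to degree $\varrho$, and completes it to a regular tree. Regular variation is applied to the vector of all displacements of this regular tree, and the limits in $n$, $\varrho$ and $\kappa$ are taken in turn.

We keep only the first step, and obtain it from the inequality \eqref{eq:path}, with no exceptional event. The other steps become unnecessary once we condition on the whole tree. The numbers of descendants, which couple different generations, are then constants, and different families of siblings contribute independently. The Laplace functional factorizes, and the usual estimate for null arrays turns the product into a sum. Regular variation is thus needed for only one family at a time, and dominated convergence handles all generations and all family sizes together. As in \cite[Lemma~3.3]{B}, uniform integrability of $Z_n/\mu^n$ is what makes simultaneous large contributions negligible.

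We do not determine the correct normalization for the sequences in Proposition~\ref{prop:necessary}.

\section{Proof of Theorem~\ref{thm:main} based on auxiliary results}\label{sec:proof}

Fix $g\in C_l^+(R)$. There are constants $\delta,K>0$ and $c\ge1$ such that, for all real $x,y$ and all $n$,
\begin{equation}\label{eq:constants}
g=0\text{ on }[-\delta,\delta],\qquad|g(x)-g(y)|\le K(|x-y|\wedge1),\qquad\prob(|X_1|>\delta\gamma_n)\le c\,\tau_n .
\end{equation}
The last bound holds because $\prob(|X_1|>\delta\gamma_n)/\tau_n\to\delta^{-\alpha}$. Define
\[
\wt\bN_n=\sum_{|\sfv|=n}\ \sum_{\sfw\in\mathsf I(\sfv)}\bdelta_{X(\sfw)/\gamma_n}.
\]

\begin{propn}[Positions can be replaced by displacements]\label{prop:path}
We have
\[
r_n\,\exptn\big|\bN_n(g)-\wt\bN_n(g)\big|\to0.
\]
\end{propn}

Let $A_n(\sfw)$ be the number of descendants of $\sfw$ in generation $n$, with $A_n(\sfw)=1$ if $|\sfw|=n$. Grouping the displacements by parent gives
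\begin{equation}\label{eq:families}
\wt\bN_n(g)=\sum_{|\sfu|<n}H_n(\sfu),\qquad H_n(\sfu)=\sum_{i=1}^{Z(\sfu)}A_n(\sfu i)\,g\big(X_i(\sfu)/\gamma_n\big).
\end{equation}
Put
\[
a_n(\sfu)=\exptn\big[1-e^{-H_n(\sfu)}\,\big|\,\sfT\big],\qquad\Lambda_n=\sum_{|\sfu|<n}a_n(\sfu).
\]

\begin{propn}[The families contribute additively]\label{prop:add}
We have
\[
r_n\,\exptn\Lambda_n-r_n\,\exptn\big[(1-e^{-\wt\bN_n(g)})\one_\cS\big]\to0.
\]
\end{propn}

\begin{propn}[The first moment]\label{prop:mean}
We have $r_n\,\exptn\Lambda_n\to(1-p_e)\Psi(m^*,g)<\infty$.
\end{propn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_n=r_n\prob^*(\bN_n\in\cdot)$. Since $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$, the three propositions give in turn
\begin{align*}
(1-p_e)\Psi(m_n,g)&=r_n\exptn\big[(1-e^{-\bN_n(g)})\one_\cS\big]=r_n\exptn\big[(1-e^{-\wt\bN_n(g)})\one_\cS\big]+o(1)\\
&=r_n\exptn\Lambda_n+o(1)=(1-p_e)\Psi(m^*,g)+o(1).
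\end{align*}
Lemma~\ref{lem:laplace} completes the proof.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

Besides \eqref{eq:RV}, we use three classical results.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item[(a)] \emph{Potter's bound} \cite[Theorem~1.5.6]{BGT}. Under Assumption~\ref{ass:marginal} there is $x_0>0$ such that $\prob(|X_1|>x)\le2(y/x)^{\alpha+1}\prob(|X_1|>y)$ whenever $y\ge x\ge x_0$.
\item[(b)] \emph{The Kesten--Stigum theorem} (see \cite{LPP}). For $1<\mu<\infty$, the martingale $W_n=Z_n/\mu^n$ has a finite almost sure limit $W$. If \eqref{eq:KS} holds, then $W_n\to W$ in $L^1$. Otherwise $W=0$ almost surely.
\item[(c)] \emph{The continuity theorem} \cite[Proposition~3.19]{R}. Probability measures $Q_n$ on $\scrm$ converge weakly to a probability measure $Q$ if $\int e^{-\xi(g)}Q_n(\dd\xi)\to\int e^{-\xi(g)}Q(\dd\xi)$ for all $g\in C_c^+(R)$.
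\end{enumerate}
\end{fact}

Part (c) also holds for finite measures. The choice $g=0$ gives convergence of the total masses, and one then normalizes, the case $Q=0$ being trivial.

\subsection{Proof of Proposition~\ref{prop:path}}

For all real $y_1,\dots,y_n$,
\begin{equation}\label{eq:path}
\Big|g\Big(\sum_{j=1}^ny_j\Big)-\sum_{j=1}^ng(y_j)\Big|\le2K\sum_{i=1}^n\one\{|y_i|>\delta/n\}\sum_{j\ne i}(|y_j|\wedge1).
\end{equation}
Indeed, the left side is zero if $|y_i|\le\delta/n$ for every $i$. Otherwise, pick $i$ with $|y_i|>\delta/n$. By \eqref{eq:constants}, each of $|g(\sum_jy_j)-g(y_i)|$ and $\sum_{j\ne i}g(y_j)$ is at most $K\sum_{j\ne i}(|y_j|\wedge1)$.

Given $\sfT$, the $n$ displacements on a path $\mathsf I(\sfv)$ are independent copies of $X_1$, because they come from different parents. Apply \eqref{eq:path} to each of the $Z_n$ paths. As $r_n\exptn Z_n=1/\tau_n$, we get
\[
r_n\exptn\big|\bN_n(g)-\wt\bN_n(g)\big|\le2Kn^2\,\frac{\prob(|X_1|>\delta\gamma_n/n)}{\tau_n}\,\exptn\Big[\frac{|X_1|}{\gamma_n}\wedge1\Big].
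\]
Since $\tau_n=o(\mu^{-n})$, Potter's bound with $x=x_0$ and $y=\gamma_n$ shows that $\gamma_n\ge\mu^{n/(\alpha+1)}$ for large $n$. In particular $\delta\gamma_n/n\to\infty$, so by Potter's bound again the ratio above is $O(n^{\alpha+1})$. For $0<\beta<\alpha\wedge1$ we have $\exptn|X_1|^\beta<\infty$, and the last expectation is at most $\gamma_n^{-\beta}\exptn|X_1|^\beta$. This is exponentially small, so the right side tends to zero.\qed

\subsection{Proof of Proposition~\ref{prop:add}}

The variable $H_n(\sfu)$ vanishes unless $|X_i(\sfu)|>\delta\gamma_n$ for some $i\le Z(\sfu)$. Hence $a_n(\sfu)\le c\,\tau_nZ(\sfu)$, and
\begin{equation}\label{eq:V}
r_n\Lambda_n\le cV_n,\qquad\text{where }V_n:=\mu^{-n}\sum_{k=1}^nZ_k=\sum_{l=0}^{n-1}\mu^{-l}W_{n-l}.
\end{equation}
By Fact~\ref{fact}(b), $V_n\to\mu W/(\mu-1)$ almost surely and in $L^1$. In particular, $(V_n)$ is uniformly integrable.

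Given $\sfT$, the variables $H_n(\sfu)$ in \eqref{eq:families} are independent, since each is a function of its own vector $\bX(\sfu)$. Therefore
\begin{equation}\label{eq:product}
1-e^{-\Lambda_n}\ \le\ \exptn\big[1-e^{-\wt\bN_n(g)}\,\big|\,\sfT\big]=1-\prod_{|\sfu|<n}\big(1-a_n(\sfu)\big)\ \le\ \Lambda_n\wedge1 .
\end{equation}
Let $\varepsilon_n=\Lambda_n\wedge1$ on $\cS$ and $\varepsilon_n=1$ on $\cS^c$. The event $\cS$ is determined by $\sfT$, and $t-(1-e^{-t})\le t(t\wedge1)$ for $t\ge0$. So \eqref{eq:V} and \eqref{eq:product} give
\[
0\le r_n\exptn\Lambda_n-r_n\exptn\big[(1-e^{-\wt\bN_n(g)})\one_\cS\big]\le\exptn[r_n\Lambda_n\varepsilon_n]\le c\,\exptn[V_n\varepsilon_n].
\]
Almost surely on $\cS$ we have $\varepsilon_n\le cV_n/r_n\to0$, and on $\cS^c$ we have $V_n\to0$. Thus $V_n\varepsilon_n\to0$ almost surely. Since $\varepsilon_n\le1$, uniform integrability gives $\exptn[V_n\varepsilon_n]\to0$.\qed

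\subsection{Proof of Proposition~\ref{prop:mean}}

For $n\ge1$ put $\lambda_n=\prob(\bX/\gamma_n\in\cdot)/\tau_n$, and for $l\ge0$ define the random function
\[
f_l(\bx)=1-\exp\Big(-\sum_{s=1}^UZ_l^{(s)}g(x_s)\Big).
\]
Generation $n-l-1$ has mean size $\mu^{n-l-1}$. By the branching property, given that $\sfu$ belongs to this generation, $(A_n(\sfu i):i\le Z(\sfu))$ has the law of $(Z_l^{(s)}:s\le U)$. So $a_n(\sfu)$ has the law of $\tau_n\lambda_n(f_l)$, and
\[
r_n\exptn\Lambda_n=\sum_{l=0}^{n-1}\mu^{-(l+1)}\,\exptn[\lambda_n(f_l)].
\]
Every realization of $f_l$ is continuous, takes values in $[0,1]$, and vanishes on the neighbourhood $\{\bx:|x_s|\le\delta\text{ for all }s\le U\}$ of $\mathbf0$. Hence $\lambda_n(f_l)\to\lambda(f_l)$ by \eqref{eq:RV}, and $\lambda_n(f_l)\le cU$ by \eqref{eq:constants}. Since $\sum_l\mu^{-(l+1)}\exptn U<\infty$, dominated convergence yields
\[
r_n\exptn\Lambda_n\to\sum_{l=0}^\infty\mu^{-(l+1)}\,\exptn[\lambda(f_l)]<\infty .
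\]
By \eqref{eq:mstar}, this limit is $(1-p_e)\Psi(m^*,g)$.\qed

\subsection{Proof of Lemma~\ref{lem:laplace}}

We first extend the hypothesis to every $g\in C_c^+(R)$. The functions
\[
g_k^-(x)=\inf_{y\in\R}\{g(y)+k|x-y|\},\qquad g_k^+(x)=\sup_{y\in\R}\{g(y)-k|x-y|\},
\]
extended by continuity to $\pm\infty$ if necessary, lie in $C_l^+(R)$ for large $k$, and $g_k^-\uparrow g$, $g_k^+\downarrow g$. Now $\Psi$ is monotone in its second argument, and $\Psi(m,g_k^\pm)\to\Psi(m,g)$ by dominated convergence. So $\Psi(m_n,g)\to\Psi(m,g)<\infty$.

Let $F\in\mathcal C_+(\scrm_0)$. It vanishes on a basic neighbourhood $\{\xi:\xi(h_j)<\epsilon,\ j\le J\}$ of $\varnothing$, with $h_j\in C_c^+(R)$. Hence it vanishes on $\{\xi:\xi(h)<1\}$, where $h=\sum_jh_j/\epsilon$. Put $w(\xi)=1-e^{-\xi(h)}$. For $g\in C_c^+(R)$,
\[
\int e^{-\xi(g)}w(\xi)\,m_n(\dd\xi)=\Psi(m_n,g+h)-\Psi(m_n,g)\to\int e^{-\xi(g)}w(\xi)\,m(\dd\xi).
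\]
By Fact~\ref{fact}(c), the measures $w\,\dd m_n$ converge weakly to the finite measure $w\,\dd m$. The function $G=F/\max(w,1-e^{-1})$ is bounded and continuous, and $Gw=F$. Integrating $G$ gives $m_n(F)\to m(F)<\infty$.\qed

\section{Proofs of the other results in Section~\ref{sec:main}}\label{sec:other}

\subsection{Proof of Corollary~\ref{cor:max}}

Take $R=[-\infty,\infty]\setminus\{0\}$ and $\mathsf E_y=\{\xi:\xi(y,\infty]\ge1\}$, so that $\{M_n>\gamma_ny\}=\{\bN_n\in\mathsf E_y\}$. The set $\mathsf E_y$ is open. It lies in $\{\xi:\xi[y,\infty]\ge1\}$, which does not contain $\varnothing$ and is closed because $[y,\infty]$ is compact. Thus $\mathsf E_y$ is bounded away from $\varnothing$, and every $\xi\in\partial\mathsf E_y$ has an atom at $y$. Homogeneity gives $\lambda\{\bx:x_s=y\}=0$ for all $s$, so $m^*(\partial\mathsf E_y)=0$.

By the portmanteau theorem \cite[Theorem~2.1]{LRR}, $\M_0$ convergence implies convergence on Borel sets that are bounded away from the removed point and whose boundary is null for the limit. Hence $r_n\prob^*(\bN_n\in\mathsf E_y)\to m^*(\mathsf E_y)$. The stated value follows from \eqref{eq:mstar} and the homogeneity of $\lambda$.\qed

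\subsection{Proof of Proposition~\ref{prop:necessary}}

Proposition~\ref{prop:path} and the inequalities \eqref{eq:V} and \eqref{eq:product} were proved without \eqref{eq:KS}. Now $W=0$, so $V_n\to0$ almost surely, and the positive numbers $\eta_n=\exptn[V_n\wedge1]$ tend to zero. For large $n$ take
\[
\gamma_n=\inf\{x:\prob(|X_1|>x)\le\mu^{-n}\eta_n^{1/2}\}.
\]
Regular variation gives $\tau_n\sim\mu^{-n}\eta_n^{1/2}$, that is, $r_n\sim\eta_n^{-1/2}\to\infty$. Fix $g\in C_l^+(R)$. Once $r_n\ge c$ we have $\Lambda_n\le V_n$, and then
\[
r_n\exptn\big[1-e^{-\wt\bN_n(g)}\big]\le r_n\exptn[\Lambda_n\wedge1]\le r_n\eta_n\to0 .
\]
Proposition~\ref{prop:path} and Lemma~\ref{lem:laplace} show that $r_n\prob^*(\bN_n\in\cdot)\mconv0$. On the other hand, $\lambda\{\bx:|x_1|>1\}=1$, so the term $l=0$ of \eqref{eq:mstar} gives $m^*(\scrm_0)\ge\prob(U\ge1)/\mu>0$.\qed

\section{List of notations}\label{sec:notation}

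\begin{center}\small
\begin{tabular}{lll}
\textbf{Notation}&\textbf{Description}&\textbf{Section}\\[2pt]
$\sfT$, $Z_n$, $\mu$&tree, size of generation $n$, offspring mean&\ref{sec:intro}\\
$X(\sfv)$, $S(\sfv)$, $\mathsf I(\sfv)$&displacement, position and ancestral path of $\sfv$&\ref{sec:intro}\\
$\cS$, $p_e$, $\prob^*$&survival event, extinction probability, law given $\cS$&\ref{sec:intro}\\
$\gamma_n$, $\tau_n$, $r_n$&spatial scale, tail probability, normalization&\ref{sec:intro}\\
$\bN_n$, $\wt\bN_n$&point processes of positions and of displacements&\ref{sec:intro}, \ref{sec:proof}\\
$\scrm_0$, $C_l^+(R)$&non-null point measures, Lipschitz test functions&\ref{sec:main}\\
$\Psi(m,g)$&integral of $1-e^{-\xi(g)}$ against $m$&\ref{sec:main}\\
$\lambda$, $m^*$&limit measures of $\bX$ and of $\bN_n$&\ref{sec:main}\\
$A_n(\sfw)$&number of descendants of $\sfw$ in generation $n$&\ref{sec:proof}\\
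$a_n(\sfu)$, $\Lambda_n$&contribution of one family, sum over all families&\ref{sec:proof}\\
$W_n$, $V_n$&$\mu^{-n}Z_n$ and $\mu^{-n}(Z_1+\dots+Z_n)$&\ref{sec:aux}
\end{tabular}
\end{center}

\end{document}
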